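\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheoremstyle{theorem}{}{}{\itshape}{}{}{.}{.5em}{}
\newtheoremstyle{plainrm}{}{}{}{}{}{.}{.5em}{}
\theoremstyle{theorem}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{proposition}[theorem]{PROPOSITION}
\theoremstyle{plainrm}
\newtheorem{question}[theorem]{QUESTION}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\KRS}{KRS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\height}{height}
\newcommand{\sep}{\,|\,}
\newcommand{\fa}{\mathfrak a}
\renewcommand{\refname}{REFERENCES}
\makeatletter
\renewcommand{\@biblabel}[1]{#1.}
\renewcommand\section{\@startsection{section}{1}{\z@}%
  {-3.5ex \@plus -1ex \@minus -.2ex}{2.3ex \@plus.2ex}{\normalfont}}
\makeatother

\begin{document}

\noindent{\large A SHORT ROUTE TO THE INITIAL IDEALS OF\\
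DETERMINANTAL SYMBOLIC POWERS\par}

\medskip
\noindent Claude. Autonomous unpublished manuscript

\section{INTRODUCTION}

Throughout, $X=(X_{ij})$ is a generic $m\times n$ matrix over a field $K$, and
$I_t\subset K[X]$ is the ideal of its $t$-minors, $1\le t\le\min(m,n)$. It is a
prime ideal of height $c=(m-t+1)(n-t+1)$; see Bruns and Vetter
\cite[Section 2]{BV}. Initial ideals in $K[X]$ refer to a diagonal term order,
that is, to one that selects the main diagonal of every minor.

Sturmfels \cite{Stu} and Herzog and Trung \cite{HT} computed initial ideals of
determinantal ideals by the Knuth--Robinson--Schensted correspondence (KRS).
With this method Bruns and Conca \cite[Theorem 7.1]{BC} proved, in
non-exceptional characteristics, that
$$
\ini(I_t^{(k)})=\ini(I_t^k)_{\le c}=\ini(I_t)^{(k)} .
$$
Our main purpose is a simpler proof of this theorem. The original one combines
the straightening law, the Gr\"obner bases found in \cite{BC98}, Greene's
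theorem \cite{Gr}, the purity of the simplicial complex of $\ini(I_t)$, and the
primary decomposition of $I_t^k$.

There are two later approaches to the equality of the outer terms. Sullivant
\cite{Sul} works with joins and secant ideals, and reduces the problem to the
combinatorics of chains and antichains in posets. De Stefani, Monta\~no and
N\'u\~nez-Betancourt \cite{DMN}, whose work is closest to ours, show that the
associated graded ring of the filtration $\ini(I_t^{(k)})$ is Frobenius split.
To conclude, they need the algebra $\bigoplus_k\ini(I_t^{(k)})$ to be
Noetherian, and this they take from the known Sagbi bases. The general
criterion in their paper with Seccia and Varbaro \cite[Proposition 2.4]{DMNSV}
assumes such finite generation, as well as large positive characteristic.

In Section \ref{SectSym} we prove that criterion without either assumption.
The theorem of Bruns and Conca then follows, over every field, by substituting
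three monomials into one inequality. Section \ref{SectFr} proves the inequality
by the pigeonhole principle. These two sections contain the whole proof. They
use no tableaux, no min--max theorem and no blowup algebra. The only fact
quoted about $I_t$ is that it is prime of height $c$; not even the generators
of $\ini(I_t)$ need be known.

Several ingredients are borrowed. The product of minors in Section
\ref{SectSym} goes back to Knutson \cite{Kn} and Seccia \cite{Se}, and such
products are used for symbolic powers in \cite{DMN}. The first of the three
substitutions recovers a theorem of Koley and Varbaro \cite[Theorem 3.13]{KV}
in the case of homogeneous primes. The pigeonhole argument is that of Hochster
and Huneke \cite{HH}. The case $\nu(M)=0$ of our inequality is essentially
condition (3.1) of Bisui, H\`a and Mahato \cite{BHM}, who prove it by the same
means and combine it with a convexity argument to bound resurgence. The new
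point is that the inequality, taken for all symbolic powers, excludes embedded
primes directly.

Section \ref{SectSh}, which is independent of the others, treats the second
theorem of \cite{BC} that determines initial ideals: the description of the
ideals defined by shape, and the equation $\ini(I)=\KRS(I)$ for them
\cite[5.2, 5.3]{BC}. Here the gain is more modest. We keep the plan of
\cite{BC} and shorten its two laborious steps. (The classification of G-KRS
ideals in \cite[Section 6]{BC} is not discussed.)

In Section \ref{SectCo} the criterion is applied to the ideal cogenerated by a
minor. This answers Question 8.3(d) of \cite{BC}.

\section{INITIAL IDEALS AND SYMBOLIC POWERS}\label{SectSym}

Let $S=K[x_1,\dots,x_d]$ carry a term order, and set $\pi=x_1\cdots x_d$. For
an ideal $J$ we write $J_{\le c}$ for the intersection of its primary
components of height at most $c$. This is also the intersection of the ideals
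$JS_Q\cap S$ over all primes $Q$ of height at most $c$, so
$J\mapsto J_{\le c}$ preserves inclusions. As in \cite{BC} we put
$J^{(k)}=(J^k)_{\le c}$ when $\height J=c$. For a prime $P$ this is the
$P$-primary ideal $P^kS_P\cap S$; we let $P^{(k)}=S$ for $k\le0$.

\begin{theorem}\label{main}
Over every field $K$, and for all $k\ge1$,
$$
\ini(I_t^{(k)})=\ini(I_t^k)_{\le c}=\ini(I_t)^{(k)},\qquad c=(m-t+1)(n-t+1).
$$
\end{theorem}

We derive it from a statement in which determinants play no role:

\begin{proposition}\label{crit}
Let $P\ne0$ be a homogeneous prime ideal of height $c$ in $S$ such that
$\pi\in\ini(P^{(c)})$. Then $\ini(P)$ is radical, and
$\ini(P^{(k)})=\ini(P^k)_{\le c}=\ini(P)^{(k)}$ for all $k\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
For an $\ell\times\ell$ matrix $Y$ over $S$ and a prime $P$ one has
\begin{equation}\label{rank}
Y\text{ has rank}\le e\text{ modulo }P
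\quad\Longrightarrow\quad \det Y\in P^{(\ell-e)} .
\end{equation}
Indeed, invertible row operations over $S_P$ produce $\ell-e$ rows with entries
in $PS_P$.

The entries of $X$ fall into $m+n-1$ diagonals $D$, on each of which $j-i$ is
constant. Each $D$ is the main diagonal of a minor $\mu_D$, and
$f=\prod_D\mu_D$ has the initial monomial $\pi$. By \eqref{rank},
$\mu_D\in I_t^{(r_D)}$, where $r_D=\max(0,|D|-t+1)$ is the number of runs of
$t$ consecutive entries in $D$. Such a run starts at $X_{ij}$ exactly when
$i\le m-t+1$ and $j\le n-t+1$. Hence $\sum r_D=c$ and $f\in I_t^{(c)}$, so that
Proposition \ref{crit} applies.
\end{proof}

Let now $P\neq0$ be any homogeneous prime of height $c$. For a monomial $M$ set
$$
\nu(M)=\max\{k\ge0: M\in\ini(P^{(k)})\}.
$$
This number is finite, since the $P^{(k)}$ form a descending chain of
homogeneous ideals with intersection $0$. From
$P^{(k)}P^{(l)}\subset P^{(k+l)}$ we get
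\begin{equation}\label{super}
\nu(M_1)+\dots+\nu(M_r)\le\nu(M)\qquad
\text{if $M_1\cdots M_r$ divides $M$.}
\end{equation}
The next section supplies a bound in the opposite direction:

\begin{lemma}\label{key}
For every monomial $M$ and every $s\ge1$ one has
$\nu\bigl((M\pi)^s\bigr)\le s\bigl(\nu(M)+c\bigr)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{crit}]
By hypothesis $\nu(\pi)\ge c$. We compare \eqref{super} with Lemma \ref{key}
three times.

\smallskip
(a) \emph{The ideal $\ini(P)$ is radical.} The factorization
$(M\pi)^s=M^s\pi^s$ gives $\nu(M^s)+sc\le s(\nu(M)+c)$. So $\nu(M^s)>0$ implies
$\nu(M)>0$.

\smallskip
(b) \emph{Every associated prime of $\ini(P^{(k)})$ has height at most $c$.}
Such a prime is generated by variables, say $x_1,\dots,x_h$, and has the form
$\ini(P^{(k)}):M$ for a monomial $M$. Then $\nu(Mx_i)\ge k\ge\nu(M)+1$ for
$i\le h$. Since $(Mx_1)\cdots(Mx_h)\,\pi^{h-1}$ divides $(M\pi)^h$,
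$$
h\bigl(\nu(M)+1\bigr)+(h-1)c\le h\bigl(\nu(M)+c\bigr),
$$
which says $h\le c$.

\smallskip
(c) \emph{If $Q$ is a minimal prime of $\ini(P)$, then
$\ini(P^{(k)})\subset Q^k$.} As $\height\ini(P)=c$, we may assume by (b) that
$Q=(x_1,\dots,x_c)$. Let $u$ be the product of the other variables. Then
$\nu(u^c)=0$ because $u^c\notin Q$. For $i\le c$ the monomial $ux_i$ lies in
all minimal primes of $\ini(P)$, so $\nu(ux_i)\ge1$ by (a). Given
$M=x_1^{a_1}\cdots x_d^{a_d}$, choose $s>\max a_i$. Since
$M\prod_{i\le c}(ux_i)^{s-a_i}$ divides $(u^c\pi)^s$,
$$
\nu(M)+\sum_{i\le c}(s-a_i)\le sc,
$$
which says $\nu(M)\le a_1+\dots+a_c$.

\smallskip
By (a) and (b), $\ini(P)$ is an intersection of primes $Q$, each generated by
$c$ variables. Hence $\ini(P)^{(k)}=\bigcap Q^k$. Now apply
$J\mapsto J_{\le c}$ to $\ini(P)^k\subset\ini(P^k)\subset\ini(P^{(k)})$. The
last ideal is unchanged by (b), and with (c) we obtain
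\[
\ini(P)^{(k)}\subset\ini(P^k)_{\le c}\subset\ini(P^{(k)})
\subset\bigcap Q^k=\ini(P)^{(k)}. \qedhere
\]
\end{proof}

\section{FROBENIUS POWERS}\label{SectFr}

It remains to prove Lemma \ref{key}. Put $k=\nu(M)+1$ and $N=\nu((M\pi)^s)$,
and choose $g\in P^{(N)}$ with $\ini(g)=(M\pi)^s$. Since $S_P$ is regular,
there are $y_1,\dots,y_c\in P$ that generate $PS_P$. Then
$hg\in(y_1,\dots,y_c)^N$ for some $h\notin P$. So Lemma \ref{key} is the case
$J=P^{(k)}$ of the following:

\begin{lemma}\label{frob}
Let $\fa=(y_1,\dots,y_c)$ and $J$ be ideals of $S$, let $g,h\in S$, let $M$ be
a monomial, and let $k,s\ge1$. Suppose that
$$
\fa^k\subset J,\qquad J:h=J,\qquad hg\in\fa^N,\qquad
\ini(g)=(M\pi)^s,\qquad M\notin\ini(J).
$$
Then $N\le s(k-1+c)$.
\end{lemma}

\begin{proof}
Assume first that $\chara K=p>0$. For a power $q$ of $p$ let $J^{[q]}$ be the
ideal generated by the $q$-th powers of the elements of $J$. We use the
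standard equations
$$
J^{[q]}:h^q=(J:h)^{[q]}\qquad\text{and}\qquad\ini(J^{[q]})=\ini(J)^{[q]} .
$$
The first holds because $S$ is free over its subring of $q$-th powers. For the
second, take a Gr\"obner basis of $J$ and raise the equations in Buchberger's
criterion to the $q$-th power.

Set $e=\lfloor(q-1)/s\rfloor$. The monomial $\ini(g^e)$ divides $M^q\pi^{q-1}$,
and a monomial whose $q$-th power divides $M^q\pi^{q-1}$ must divide $M$. Hence
$\ini(g^e)\notin\ini(J)^{[q]}$. Therefore $g^e\notin J^{[q]}$, and then
$h^qg^e\notin J^{[q]}$.

But $h^qg^e\in\fa^{eN}$. So some product $y_1^{b_1}\cdots y_c^{b_c}$ with
$\sum b_i=eN$ lies outside $J^{[q]}$. Since $\fa^k\subset J$, this forces
$\sum\lfloor b_i/q\rfloor\le k-1$, whence $eN/q\le k-1+c$. For $q\to\infty$ we
have $e/q\to1/s$, and the claim follows.

In characteristic $0$ we reduce the data modulo a prime. Let $G$ be a Gr\"obner
basis of $J$, and make $g$ and the elements of $G$ monic. Choose a finitely
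generated $\mathbb Z$-algebra $A\subset K$ over which $g$, $h$, $G$, the $y_i$
and an equation expressing $hg\in\fa^N$ are defined. The monomials outside
$\ini(J)$ span $B=A[x_1,\dots,x_d]/(G)$ by the division algorithm, and they are
linearly independent in $S/J$. Thus they form an $A$-basis of $B$, and
$B\subset S/J$. In particular, all products of $k$ of the $y_i$ vanish in $B$,
and
$$
0\longrightarrow B\xrightarrow{\ h\ }B\longrightarrow B/hB\longrightarrow0
$$
is exact. By generic freeness \cite[Theorem 14.4]{Ei}, the finitely generated
$A$-algebra $B/hB$ becomes a free module after a nonzero element of $A$ has
been inverted. The sequence then splits over $A$, so it stays exact modulo a
maximal ideal $\mathfrak m$ of $A$. The monomial basis of $B$ survives as well,
so the initial ideal of $(G)$ does not change. All five hypotheses therefore
hold over the finite field $A/\mathfrak m$.
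\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{KRS AND SHAPES}\label{SectSh}

We recall the notation of \cite{BC}. The minor with rows $a_i$ and columns
$b_i$ is $[a_1,\dots,a_r\sep b_1,\dots,b_r]$. It precedes
$[a'_1,\dots,a'_s\sep b'_1,\dots,b'_s]$ in the order $\preceq$ if $r\ge s$ and
$a_i\le a_i'$, $b_i\le b_i'$ for $i\le s$. A \emph{bitableau} $\Delta$ is a
product of minors, its \emph{shape} $\sigma=(s_1\ge\dots\ge s_w)$ lists their
sizes, and it is \emph{standard} if its factors form a chain. Set
$\gamma_t(\Delta)=\gamma_t(\sigma)=\sum_i\max(0,s_i-t+1)$, and write
$\tau\ge\sigma$ if $\gamma_t(\tau)\ge\gamma_t(\sigma)$ for all $t$. The
bitableaux of shapes $\ge\sigma$ span an ideal $I^{(\sigma)}$, which is stable
under $\GL=\GL(m,K)\times\GL(n,K)$.

Two classical facts will be used; see De Concini, Eisenbud and Procesi
\cite{DEP} and \cite[Sections 4 and 11]{BV}.
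\begin{itemize}
\item[(S)] The standard bitableaux are a basis of $K[X]$. The expansion of a
bitableau of shape $\sigma$ involves only shapes $\ge\sigma$, and it does
involve $\sigma$.
\item[(R)] In characteristic $0$, $K[X]$ is the direct sum of pairwise
non-isomorphic irreducible $\GL$-modules $M_\tau$, and
$I^{(\sigma)}=\bigoplus_{\tau\ge\sigma}M_\tau$.
\end{itemize}
KRS is a degree preserving bijection from the standard bitableaux to the
monomials, extended linearly to $K[X]$. The results \cite[5.2, 5.3]{BC} can be
stated together as follows.

\begin{theorem}\label{shape}
Consider these conditions on an ideal $I\subset K[X]$:
\begin{itemize}
\item[(a)] $I$ is generated by bitableaux, and the shape of a bitableau decides
whether it lies in $I$;
\item[(b)] $I$ is a sum of ideals $I^{(\sigma)}$;
\item[(c)] $I$ is $\GL$-stable and spanned by standard bitableaux.
\end{itemize}
Over every field, \emph{(b)} implies \emph{(a)}, \emph{(c)} and
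$\ini(I)=\KRS(I)$. Conversely, \emph{(a)} implies \emph{(b)} if $\chara K=0$ or
$\chara K>\min(m,n)$, and \emph{(c)} implies \emph{(b)} if $\chara K=0$.
\end{theorem}

Let $\Sigma$ be standard. Sort the factors $X_{ij}$ of $\KRS(\Sigma)$ by
increasing $i$, and for equal $i$ by decreasing $j$. Their column indices form
a word $\omega$, and each increasing subsequence of $\omega$ (always meant
strictly) comes from the diagonal of a minor. The shape of $\Sigma$ is that of
the tableau obtained by inserting the letters of $\omega$, one after the other,
into the top row. A letter $x$ entering a row replaces the leftmost entry
$y\ge x$, which then enters the next row; if there is no such $y$, then $x$ is
appended.

In place of the theory of KRS invariants we need just one inequality from
Greene's theorem \cite{Gr}. The proof below uses Greene's exchange of tails,
but for a whole row at once, so that the Knuth relations (compare
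\cite[Section 4]{BC03}) are not required.

\begin{lemma}\label{bump}
If $\Sigma$ has shape $(s_1,\dots,s_w)$ and $r\le w$, then $\omega$ has $r$
disjoint increasing subsequences of total length $s_1+\dots+s_r$.
\end{lemma}

\begin{proof}
Encode each stage of the insertion by a word: the rows from bottom to top, with
the moving letter just behind the row it is about to enter, and then the unread
part of $\omega$. The first word is $\omega$. The last word has the required
subsequences, namely the top $r$ rows. The word changes only when some $x$
replaces some $y$ in a row $AyB$:
$$
U\,A\,y\,B\,x\,V\ \longmapsto\ U\,y\,A\,x\,B\,V,\qquad A<x\le y<B .
$$
We carry the subsequences from the right side back to the left. The only
increasing pairs whose order is reversed consist of $x$ and a letter of $B$. So
nothing need be done unless one subsequence is $CxB_1V_1$, with $C$ in $UA$,
$B_1\ne\emptyset$ in $B$, and $V_1$ in $V$. If $y$ is unused, put it in place
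of $x$. Otherwise a second subsequence is $DyB_2V_2$, with $D$, $B_2$, $V_2$ in
$U$, $B$, $V$. Let $B_0$ be the subword $B_1\cup B_2$ of $B$, and choose
$\{i,j\}=\{1,2\}$ such that the last letter of $B_0$ belongs to $B_i$. Then
replace the two subsequences by $DyB_0V_i$ and $CxV_j$.
\end{proof}

The second lemma is contained in \cite[(10.10)]{BV}. For completeness we prove
it by the familiar $\mathfrak{sl}_2$ argument.

\begin{lemma}\label{bal}
Let $0\le u<v\le\min(m,n)$, and let $\chara K$ be $0$ or $>\min(m,n)$. Then
$I_vI_u\subset I_{v-1}I_{u+1}$, where $I_0=K[X]$.
\end{lemma}

\begin{proof}
Say $m\le n$. Let $E$ and $F$ be the derivations of
$\bigwedge(K^m\oplus K^m)$ induced by $(a,b)\mapsto(b,0)$ and
$(a,b)\mapsto(0,a)$. On the component $W_{v,u}$ of bidegree $(v,u)$ one has
$EF=FE+(v-u)$, and the nonzero eigenvalues of $FE$ are eigenvalues of $EF$ on
$W_{v+1,u-1}$. By induction on $u$, the eigenvalues of $EF$ on $W_{v,u}$ have
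the form $j(v-u+j-1)$ with $1\le j\le m-v+1$. Both factors lie between $1$ and
$m$, so $E\colon W_{v-1,u+1}\to W_{v,u}$ has a right inverse $E'$. The map
$\Phi=\bigwedge(X\oplus X)$ commutes with $E$ (defined likewise for $K^n$),
whence $\Phi_{v,u}=E\,\Phi_{v-1,u+1}E'$. The entries of the matrix $\Phi_{v,u}$
are the products of a $v$-minor and a $u$-minor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
Assume (b). Then (a) and (c) follow from (S). Let $L(t,k)$ be the ideal spanned
by the bitableaux with $\gamma_t\ge k$; by (S) the standard ones form a basis.
Let $\Sigma$ be one of them, and let $r$ be the number of its factors of size
$\ge t$. Turn the subsequences of Lemma \ref{bump} into minors and the
remaining letters into $1$-minors. Their product $\Delta$ satisfies
$$
\ini(\Delta)=\KRS(\Sigma),\qquad
\gamma_t(\Delta)\ge s_1+\dots+s_r-r(t-1)=\gamma_t(\Sigma).
$$
Thus $\KRS(L(t,k))\subset\ini(L(t,k))$. Now we count as in \cite{Stu} and
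\cite{BC}. For a homogeneous ideal $J$ the spaces $\KRS(J)$ and $\ini(J)$ have
the same Hilbert function, so either inclusion between them is an equality.
Moreover, KRS commutes with sums and intersections, whereas
$\ini(\bigcap J_i)\subset\bigcap\ini(J_i)$ and
$\ini(\sum J_i)\supset\sum\ini(J_i)$. Hence the equation $\ini(J)=\KRS(J)$
passes from the $L(t,k)$ to $I^{(\sigma)}=\bigcap_tL(t,\gamma_t(\sigma))$, and
then to $I$.

For the converses, note that every $\tau\ge\sigma$ is reached from $\sigma$
through shapes $\le\tau$ by moves of two kinds:
\begin{itemize}
\item[(i)] append a row of length $1$;
\item[(ii)] move a box from row $k$ to a row $j<k$ with $s_j=\dots=s_{k-1}$.
\end{itemize}
In fact, (i) changes only $\gamma_1$, and we use it until the degrees agree. In
a fixed degree $\ge$ is the dominance order, all of whose covering relations
have the form (ii) (Brylawski \cite{Br}).

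Assume (a). The set of shapes of the bitableaux in $I$ is closed under (i)
since $I$ is an ideal, and under (ii) by Lemma \ref{bal}. This gives (b).

Assume (c), with $\chara K=0$. We begin as in \cite{BC}. By (R), $I$ is a sum
of modules $M_\tau$, and a standard $\Sigma$ of shape $\sigma$ differs from its
$M_\sigma$-component by standard bitableaux of larger shapes. So $\Sigma\in I$
if and only if $M_\sigma\subset I$. Given such a $\sigma$, it is therefore
enough to find, for each move, one standard bitableau of the new shape in $I$.
Put $d_s=[1,\dots,s\sep1,\dots,s]$ and $d_0=1$. For (i) take
$d_{s_1}\cdots d_{s_w}d_1$.

For (ii) a single identity replaces the case distinction of \cite{BC}. Let
$p=s_k$ and $q=s_j$. Let $\Gamma$ be the product of the $d_{s_i}$ with $i<j$ or
$i>k$; these have size $>q$ or $<p$. Set
$$
\beta_a=[1,\dots,p-1,a\sep1,\dots,p-1,q+1],\qquad p\le a\le q+1 .
$$
Each $\Theta_a=\Gamma d_q^{k-j}\beta_a$ is standard of shape $\sigma$, and so
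lies in $I$. For $a\le q$ let $\eta_a$ arise from $d_q$ by putting row $q+1$ in
place of row $a$. If $p\le a\le q$ and we add $\lambda$ times row $q+1$ of $X$
to row $a$, then $\Theta_a$ becomes
$\Gamma(d_q+\lambda\eta_a)^{k-j}(\beta_a+\lambda\beta_{q+1})\in I$. The
coefficient of $\lambda$ is
$\Theta_{q+1}+(k-j)\Gamma d_q^{k-j-1}\eta_a\beta_a$, and so
$\Gamma d_q^{k-j-1}\eta_a\beta_a\in I$.

Let $\rho_a=(X_{a1},\dots,X_{a,q+1})$. Cramer's rule gives
$d_q\rho_{q+1}-\sum_{a=1}^q\eta_a\rho_a=(0,\dots,0,d_{q+1})$. Write this row
below $\rho_1,\dots,\rho_{p-1}$ and take the minor on the columns
$1,\dots,p-1,q+1$:
$$
d_q\beta_{q+1}-\sum_{a=p}^q\eta_a\beta_a=d_{p-1}d_{q+1}.
$$
Thus $I$ contains $\Gamma d_q^{k-j-1}d_{p-1}d_{q+1}$, which is standard of the
new shape.
\end{proof}

\section{IDEALS COGENERATED BY A MINOR}\label{SectCo}

Fix a minor $\delta=[a_1,\dots,a_r\sep b_1,\dots,b_r]$. The minors
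$\mu\not\succeq\delta$ generate a prime ideal $I(\delta,X)$, and
$$
\dim K[X]/I(\delta,X)=\sum_{l=1}^r(m+n+1-a_l-b_l);
$$
see \cite[Sections 5 and 6]{BV}. Bruns and Conca \cite[8.3(d)]{BC} asked
whether the following holds.

\begin{theorem}\label{cogen}
Over every field, $\ini\bigl(I(\delta,X)^{(k)}\bigr)=
\ini\bigl(I(\delta,X)\bigr)^{(k)}$ for all $k\ge1$.
\end{theorem}

\begin{proof}
Set $P=I(\delta,X)$; we may assume $P\neq0$. The rectangles
$R_l=\{X_{ij}:i\ge a_l,\ j\ge b_l\}$ are nested, and $R_l$ meets
$m+n+1-a_l-b_l$ of the diagonals of $X$. So if the diagonal $D$ meets $e_D$
rectangles, then $\sum_D(|D|-e_D)=\height P$.

Let $e=e_D$, and let $Y$ be the square submatrix with main diagonal $D$. All
$(e+1)$-minors of $Y$ lie in $P$. This is clear for $e=r$. For $e<r$ the last
entry of $D$ is outside $R_{e+1}$, so either all row indices of $Y$ are
$<a_{e+1}$ or all its column indices are $<b_{e+1}$. By \eqref{rank} we get
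$\mu_D\in P^{(|D|-e_D)}$. Hence $f=\prod_D\mu_D$ lies in $P^{(\height P)}$, and
Proposition \ref{crit} applies.
\end{proof}

The method determines initial ideals without exhibiting Gr\"obner bases. In
particular it leaves the following undecided.

\begin{question}
Do the bitableaux contained in $I(\delta,X)^{(k)}$ form a Gr\"obner basis of
this ideal?
\end{question}

\end{document}
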